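# Elliptic super-Macdonald functions: orthogonality and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atai, Hallnäs and Langmann proved that the super-Macdonald polynomials are orthogonal for a degenerate Hermitian form, and asked for an elliptic generalisation. We give one for all particle numbers, all $0<q,t<1$ and every nome $0<p<\min(q/t,t/q)$. We construct a Hilbert space with an orthonormal basis of meromorphic joint eigenfunctions of the deformed elliptic Ruijsenaars operators. These functions are orthogonal for the elliptic form, and none has norm zero. Every super-Macdonald polynomial, including those of norm zero, is the constant term of a convergent power series in $p^{1/2}$ of such eigenfunctions.

## 1. Introduction

### 1.1. Previous results

The super-Macdonald polynomials $SP_\lambda$ in $n+m$ variables were introduced by Sergeev and Veselov [SV]. The main theorem of [AHL21] says that they are orthogonal for a Hermitian form given by a torus integral. Their norms are explicit, positive if $(m^n)\subseteq\lambda$, and zero otherwise. A Hilbert space is obtained by discarding the null vectors. Section 5 of that paper proposes an elliptic weight and poses the problem of developing a theory of eigenfunctions at the elliptic level.

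The strongest related results that I know are the following.

* The first deformed elliptic operator and its kernel function were found in [AHL14]. Hallnäs, Langmann, Noumi and Rosengren constructed the higher operators and proved commutativity and kernel identities [HLNR1]. They diagonalised these operators at $p=0$ [HLNR2].
* For $m=0$, Langmann, Noumi and Shiraishi constructed orthogonal elliptic deformations of the Macdonald polynomials, as series converging for small $p$ [LNS]. Rains and Rosengren constructed commuting $Q$-operators in that case [RR].
* At $p=0$, Fujii and Nobukawa proved adjointness relations for the higher deformed operators and obtained an integral transform of eigenfunctions [FN]. They list its elliptic analogue as an open problem.

I know of no earlier existence, orthogonality or completeness theorem for the eigenfunctions when $n,m\ge1$ are general and $p\neq0$. One obstacle is that elliptic perturbation produces Laurent polynomials, on which the form is indefinite. In the differential limit, the unperturbed operators are known not to be diagonalisable on that larger algebra [Se].

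### 1.2. Notation

Fix integers $n\ge1$, $m\ge0$ and real numbers $0<q,t<1$. Put
$$N=n+m,\qquad s=(q/t)^{1/2},\qquad c_*=\min(s,1/s),\qquad p=c^2 .$$
Points of $(\mathbb C^*)^N$ are written $z=(x,y)$ and $w=(X,Y)$. Put $f^\vee(z)=f(z^{-1})$ and $\bar f(z)=\overline{f(\bar z)}$, and call $f$ *real* if $\bar f=f$. An expression such as $x/sy$ means $x/(sy)$. Let
$$\theta(u)=\prod_{a\ge0}(1-p^au)(1-p^{a+1}/u),\qquad 
\Gamma_q(u)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/u}{1-p^aq^bu}.$$
Then $\Gamma_q(qu)=\theta(u)\Gamma_q(u)$ and $\Gamma_q(u)\Gamma_q(pq/u)=1$. In the annuli where the series converge,
$$\log\theta(u)=-\sum_{r\ge1}\frac{u^r+(p/u)^r}{r(1-p^r)},\qquad
\log\Gamma_q(u)=\sum_{r\ge1}\frac{u^r-(pq/u)^r}{r(1-p^r)(1-q^r)}.\tag{1}$$

**The algebra.** For $r\in\mathbb Z\setminus\{0\}$ put
$$\tau_r=\frac{t^{r/2}-t^{-r/2}}{q^{r/2}-q^{-r/2}}>0,\qquad 
\pi_r(z)=\sum_{i=1}^n x_i^r-\tau_r^{-1}\sum_{j=1}^m y_j^r .$$
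Let $\mathcal A$ be the algebra generated by all the $\pi_r$. Let $\Lambda\subset\mathcal A$ be generated by those with $r>0$; this is the algebra used in [AHL21]. A subscript $d$ denotes the homogeneous component of degree $d$.

**The operators.** Put $[u]=u^{-1/2}\theta(u)$ and $[u]_k=[u][qu]\cdots[q^{k-1}u]$. For $a,b>0$, the ratio $[au]/[bu]$ means $(b/a)^{1/2}\theta(au)/\theta(bu)$.

For $\mu\in\mathbb Z_{\ge0}^n$ and $I\subseteq\{1,\dots,m\}$, define $\hat z=(\hat x,\hat y)$ by $\hat x_i=q^{\mu_i}x_i$, with $\hat y_j=y_j/t$ for $j\in I$ and $\hat y_j=y_j$ otherwise. For $k\ge0$ set
$$H_kf(z)=[q]_k\sum_{|\mu|+|I|=k}C_{\mu,I}(z)f(\hat z),\qquad H_{-k}f=(H_kf^\vee)^\vee,$$
where
$$\begin{aligned}C_{\mu,I}={}&(-1)^{|I|}\prod_{i<l}\frac{[\hat x_i/\hat x_l]}{[x_i/x_l]}\prod_{i,l}\frac{[tx_i/x_l]_{\mu_i}}{[qx_i/x_l]_{\mu_i}}\prod_{j\in I,\,l\notin I}\frac{[qy_l/y_j]}{[y_l/y_j]}\\
&\times\prod_i\Bigg(\prod_{j\in I}\frac{[y_j/sx_i]}{[\hat y_j/s\hat x_i]}\prod_{j\notin I}\frac{[x_i/sy_j]}{[\hat x_i/s\hat y_j]}\Bigg).\end{aligned}$$
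The factor $[q]_k$ cancels the zeros in $p$ of $\prod_i[q]_{\mu_i}$, so $H_k$ is defined for all $|p|<1$. Up to normalisation, $H_1$ is the elliptic operator $M_{n,m;p,q,t}$ of [AHL21, §5].

**The form.** The weight proposed in [AHL21, §5] is
$$\Delta(z)=\prod_{i\ne l}\frac{\Gamma_q(tx_i/x_l)}{\Gamma_q(x_i/x_l)}\prod_{j\ne l}\frac{\Gamma_t(qy_j/y_l)}{\Gamma_t(y_j/y_l)}\prod_{i,j}\frac1{\theta(x_i/sy_j)\,\theta(y_j/sx_i)} .$$
Call a torus $\mathbb T=\{|x_i|=\xi,\ |y_j|=\xi'\}$ *admissible* if
$$1/c_*<\max(\xi/\xi',\xi'/\xi)<c_*/|p| .$$
The weight is regular on admissible tori. The lower bound is the condition of [AHL21], and the upper bound comes from the next poles of $\Delta$. Admissible tori exist exactly when $|p|<c_*^2=\min(q/t,t/q)$. Integrating against normalised Haar measure, define
$$B(f,g)=\frac1{n!\,m!}\int_{\mathbb T}\Delta\, f\,g^\vee,\qquad \langle f,g\rangle=B(f,\bar g).$$
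We write $\Delta_0$ and $B_0$ for $\Delta$ and $B$ at $p=0$.

**The kernel.** With the convention $\Gamma(au^{\pm1})=\Gamma(au)\Gamma(a/u)$, put
$$K(z,w)=\prod_{i,l}\Gamma_q\big(cs(x_iX_l)^{\pm1}\big)\prod_{j,l}\Gamma_t\big(cs^{-1}(y_jY_l)^{\pm1}\big)\prod_{i,j}\theta(cx_iY_j)\,\theta(cX_iy_j).$$
For $0<c<c_*$ let
$$\mathcal D_c=\{z:\ |x_i|^{\pm2}<1/(cs),\ \ |y_j|^{\pm2}<s/c\ \text{ for all } i,j\}.$$

### 1.3. New results

**Theorem 1.** *Let $0<p<\min(q/t,t/q)$ and $c=p^{1/2}$.*

*(a) $K(z,\bar w)$ is the reproducing kernel of a Hilbert space $\mathcal H$ of holomorphic functions on $\mathcal D_c$, in which $\mathcal A$ is dense. The form $\langle\cdot,\cdot\rangle$ on $\mathcal A$ is independent of the admissible torus. It extends to a bounded, Hermitian, nondegenerate form on $\mathcal H$.*

*(b) $\mathcal H$ has an orthonormal basis $(\psi_a)$ of real homogeneous functions that extend meromorphically to $(\mathbb C^*)^N$ and satisfy*
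$$H_k\psi_a=E_{k,a}\psi_a,\qquad E_{k,a}\in\mathbb R,\qquad\text{for all }k\in\mathbb Z .$$
*In particular, all the $H_k$ are essentially self-adjoint on the span of the $\psi_a$.*

*(c) We have $\langle\psi_a,\psi_b\rangle=\kappa_a\delta_{ab}$, where the $\kappa_a$ are real and nonzero. They are the eigenvalues of the integral operator $Qf(z)=B(f,K(z,\cdot))$. Moreover,*
$$K(z,w)=\sum_a\psi_a(z)\psi_a(w),\qquad f=\sum_a\frac{\langle f,\psi_a\rangle}{\langle\psi_a,\psi_a\rangle}\,\psi_a\quad(f\in\mathcal H).$$

Thus the theorem covers every $p>0$ for which an admissible torus exists, with no genericity assumption on $q$ and $t$. The second theorem connects it with [AHL21]. Let $\mathcal N_\lambda=B_0(SP_\lambda,SP_\lambda)$ be the norm computed there.

**Theorem 2.** *Fix $d\ge0$. There is $\varepsilon>0$ such that, for each partition $\lambda$ of $d$ with $\lambda_{n+1}\le m$, there is a meromorphic function on $(\mathbb C^*)^N\times\{|c|<\varepsilon\}$,*
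$$\Psi_\lambda(z;c)=SP_\lambda(z)+\sum_{l\ge1}c^l\,\Psi_{\lambda,l}(z),\qquad \Psi_{\lambda,l}\in\mathcal A_d,$$
*with the following properties. The series converges on any given compact set of $z$ when $|c|$ is small. For $0<c<\varepsilon$, the $\Psi_\lambda$ are multiples of distinct members of a basis as in Theorem 1. In particular they are joint eigenfunctions, and*
$$\langle\Psi_\lambda,\Psi_\nu\rangle=\delta_{\lambda\nu}\,\mathcal N_\lambda(c),\qquad \mathcal N_\lambda(c)\ne0,\qquad \lim_{c\to0}\mathcal N_\lambda(c)=\mathcal N_\lambda .$$

*(i) If $(m^n)\subseteq\lambda$, then $\Psi_\lambda$ is a power series in $p$ and $\mathcal N_\lambda(c)>0$.*

*(ii) Otherwise, there is a second analytic family of joint eigenfunctions, orthogonal to $\Psi_\lambda$, whose norm has the opposite sign. Its eigenvalues have the same limits as those of $\Psi_\lambda$ when $c\to0$.*

So each null vector of [AHL21] marks a collision, at $p=0$, between a state of positive norm and a state of negative norm. I do not obtain closed formulas for the norms when $p>0$, and $\varepsilon$ in Theorem 2 may depend on $d$.

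The strategy of finding eigenfunctions through a compact integral operator built from a kernel function is due to Ruijsenaars [Ru]. The additional observation here is that $K$ is a positive definite kernel, although the form is indefinite. This makes $Q$ self-adjoint on the Hilbert space defined by $K$.

## 2. Results quoted from the literature

**(F1)** ([SV]; [AHL21, Theorem 3.1].) The polynomials $SP_\lambda$ with $\lambda_{n+1}\le m$ are real, homogeneous of degree $|\lambda|$, and form a basis of $\Lambda$. On every torus admissible for $p=0$, we have $B_0(SP_\lambda,SP_\nu)=\delta_{\lambda\nu}\mathcal N_\lambda$. The number $\mathcal N_\lambda$ is independent of the torus. It is positive if $(m^n)\subseteq\lambda$ and zero otherwise.

**(F2)** ([HLNR1, Theorems 2.1, 2.3 and 2.8].) The operators $H_k$, $k\in\mathbb Z$, commute. For $k\ge0$,
$$H_k^{(z)}K(z,w)=H_k^{(w)}K(z,w),$$
where the superscript indicates the variables acted on.

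The conventions are matched as follows. The exponentials of the additive variables of [HLNR1] are $c^{1/2}(qt)^{1/4}x_i$ and $c^{1/2}(qt)^{-1/4}y_j$. Our $H_k$ and $H_{-k}$ are $[q]_k$ times their $H^{(k)}$ and $\hat H^{(k)}$. Let $\Phi$ be their kernel function for equal particle numbers, in which case their balancing condition is automatic. By the functional equations of $\Gamma_q$ and $\Gamma_t$, each of the shifts
$$x_i\mapsto qx_i,\qquad y_j\mapsto y_j/t,\qquad X_i\mapsto qX_i,\qquad Y_j\mapsto Y_j/t$$
multiplies $\Phi/K$ by the same constant $t^{n/2}q^{-m/2}$. Every term of $H_k$ consists of $k$ such shifts, so their identity for $\Phi$ is equivalent to the one above. It extends to the values of $p$ excluded in [HLNR1] by continuity.

**(F3)** ([HLNR2, §3.2].) At $p=0$, each $SP_\lambda$ is an eigenfunction of $H_1,H_2,\dots$. Up to normalisations independent of $\lambda$, the generating function of its eigenvalues is
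$$\prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{1-i}u}{1-q^{j-1}t^{2-i}u}.$$

These eigenvalues determine $\lambda$ for all $0<q,t<1$. Indeed, the logarithm of the product gives all power sums of the multiset $\{q^{j-1}t^{1-i}:(i,j)\in\lambda\}$, and hence the multiset itself. Its largest element $t^{1-\lambda_1'}$ gives the first column of $\lambda$. Remove that column, divide by $q$, and repeat.

## 3. Properties of the form

**Lemma 3.** *Let $0\le p<c_*^2$. On $\mathcal A$, the form $B$ is independent of the admissible torus and symmetric, and $\langle\cdot,\cdot\rangle$ is Hermitian.*

*Proof.* The products $SP_\lambda SP_\nu^\vee$ span $\mathcal A$. By (F1), $\int_{\mathbb T}\Delta_0F$ is therefore independent of $\mathbb T$ for every $F\in\mathcal A$.

Using (1) and $\tau_r=s^r(1-t^r)/(1-q^r)$, we find for small $p$ that
$$\frac{\Delta}{\Delta_0}=\exp\Big(-\sum_{r\ge1}\frac{p^r(s^r+s^{-r})}{r(1-p^r)}\big(\tau_r\pi_r\pi_{-r}-n\tau_r-m\tau_r^{-1}\big)\Big).$$
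Hence every Taylor coefficient in $p$ of $\Delta/\Delta_0$ belongs to $\mathcal A$. So every Taylor coefficient of $\int_{\mathbb T}\Delta F$ is independent of $\mathbb T$. This integral is holomorphic on the disc of those $p$ for which $\mathbb T$ is admissible, which proves independence.

Since $\Delta^\vee=\Delta$, inversion turns $B(f,g)$ on $\mathbb T$ into $B(g,f)$ on $\mathbb T^{-1}$. Thus $B$ is symmetric. Finally, $\overline{B(f,g)}=B(\bar f,\bar g)$ because $\Delta$ is real. ∎

**Lemma 4.** *Let $0\le p<c_*^2$. Let $f$ be $S_n\times S_m$-invariant and holomorphic on a connected neighbourhood of an admissible torus. If $B(f,g)=0$ for all $g\in\mathcal A$, then $f=0$.*

*Proof.* Take variables $u=(u_1,\dots,u_N)$ and $v=(v_1,\dots,v_N)$. We use the Berele–Regev factorisation of supersymmetric Schur functions [Mac, I.3, Example 23]. It shows that $\prod_{i,j}(u_i-v_j)$, multiplied by any Schur polynomial in $u$ and any Schur polynomial in $v$, is a polynomial in the sums $\sum u_i^r-\sum v_j^r$, $r\ge1$.

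Substitute
$$u=(t^{1/2}x,\ q^{-1/2}y),\qquad v=(t^{-1/2}x,\ q^{1/2}y).$$
The sums become $(t^{r/2}-t^{-r/2})\pi_r$, and $\prod(u_i-v_j)$ becomes a nonzero invariant polynomial $\delta(z)$. Since $qt<1$, both $\sum x_i^r$ and $\sum y_j^r$ are linear combinations of $\sum u_i^r$ and $\sum v_j^r$. Hence $\Lambda$ contains $\delta$ times every invariant polynomial. It follows that $\mathcal A$ contains $\delta\delta^\vee$ times every invariant Laurent polynomial.

All Fourier coefficients of the invariant function $\Delta f\delta\delta^\vee$ on the torus therefore vanish, and $f=0$. ∎

In particular, $B_0$ is nondegenerate on each $\mathcal A_d$.

We need symmetry of the difference operators only for very small $p$. At $p=0$, the following computation appears in [AHL21] for $k=1$ and in [FN] for general $k$.

**Lemma 5.** *Given $k\ge1$, there are a torus with $\xi>\xi'$ and a compact set in $(\mathbb C^*)^N$ with the following property. For all sufficiently small $p>0$ the torus is admissible, and on it*
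$$B(H_kf,g)=B(f,H_kg)$$
*for all $f,g$ holomorphic near the compact set.*

*Proof.* Fix a term $(\mu,I)$ and put $\gamma(u)=\Gamma_t(qu)/\Gamma_t(u)$. Write $j\sim l$ if $j$ and $l$ are both in $I$ or both outside $I$. By the functional equations, $[q]_k\Delta C_{\mu,I}$ is a constant times $W=W_1W_2/W_3$, where
$$W_1=\prod_{i<l}\theta(\hat x_i/\hat x_l)\,\theta(x_l/x_i)\prod_{i\ne l}\frac{\Gamma_q(t\hat x_i/x_l)}{\Gamma_q(q\hat x_i/x_l)},\qquad
W_2=\prod_{j\ne l,\ j\sim l}\gamma(y_j/y_l)\prod_{j\not\sim l}\gamma(y_j/\hat y_l),$$
$$W_3=\prod_i\Bigg(\prod_{j\in I}\theta(x_i/sy_j)\,\theta(\hat y_j/s\hat x_i)\prod_{j\notin I}\theta(\hat x_i/s\hat y_j)\,\theta(y_j/sx_i)\Bigg).$$
The involution $z\mapsto\hat z^{-1}$ sends $\hat z$ to $z^{-1}$, and it fixes each of $W_1,W_2,W_3$.

For $0\le\vartheta\le1$, let $\mathbb T_\vartheta$ be the torus on which $|x_i|=\xi q^{-\vartheta\mu_i}$, $|y_j|=\xi't^\vartheta$ for $j\in I$, and $|y_j|=\xi'$ otherwise. On these tori $q^k\le|\hat x_i/x_l|\le1$, and all arguments of $\gamma$ have modulus in $[t,1]$. So $W_1W_2$ is regular there if $p<q^k$. If we take $\xi/\xi'$ large and then $p$ small, $W_3$ has no zeros there.

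We may therefore move the contour from $\mathbb T_0$ to $\mathbb T_1$ and substitute $Z=\hat z\in\mathbb T_0$. This gives
$$\int_{\mathbb T_0}W(z)f(\hat z)g(z^{-1})=\int_{\mathbb T_0}W(Z^{-1})f(Z)\,g\big(\widehat{Z^{-1}}\big).$$
Up to the same constant, these are the $(\mu,I)$ terms of $B(H_kf,g)$ and $B(f,H_kg)$. ∎

## 4. The Hilbert space

Let $0<c<c_*$. Applying (1) to each factor of $K$ gives
$$K(z,w)=\exp\sum_{r\ne0}\beta_r\,\pi_r(z)\pi_r(w),\qquad 
\beta_r=\frac{\tau_r\,c^{|r|}}{|r|\,(1-p^{|r|})}>0 .\tag{2}$$
Since $\tau_r\asymp s^{|r|}$, the series converges absolutely and locally uniformly on $\mathcal D_c\times\mathcal D_c$. Expansions of this kind in two sets of modes are familiar from the second quantisation of the elliptic Calogero–Sutherland model [L].

For a finitely supported family $\alpha=(\alpha_r)_{r\neq0}$ of nonnegative integers, put
$$e_\alpha=\prod_{r\ne0}\frac{(\beta_r^{1/2}\pi_r)^{\alpha_r}}{\sqrt{\alpha_r!}} .$$
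Then $K(z,w)=\sum_\alpha e_\alpha(z)e_\alpha(w)$. The series $\sum_\alpha|e_\alpha(z)|^2=K(z,\bar z)$ converges locally uniformly, by Dini's theorem. Hence $v\mapsto\sum_\alpha v_\alpha e_\alpha$ maps $\ell^2$ continuously into the space $\mathcal O(\mathcal D_c)$ of holomorphic functions.

Let $\mathcal H$ be the image, with the quotient scalar product $(\cdot,\cdot)$. The algebra $\mathcal A$, which is spanned by the $e_\alpha$, is dense in $\mathcal H$. Also $f(z)=(f,K(\cdot,\bar z))$ for $f\in\mathcal H$.

Choose $c<c_1<c_2<c_*$, and let $\mathbb T$ be the torus with
$$\xi=(c_2s)^{-1/2},\qquad \xi'=(c_2/s)^{1/2}.\tag{3}$$
Both $\mathbb T$ and $\mathbb T^{-1}$ lie in $\mathcal D_{c_1}\subset\mathcal D_c$. Since $\xi/\xi'=1/c_2$, the torus is admissible whenever $|p|<c_1^2$. We obtain
$$|\langle f,g\rangle|\le C\,\sup_{\mathbb T}|f|\,\|g\|\le C'\|f\|\,\|g\|.\tag{4}$$
Together with Lemmas 3 and 4, this proves Theorem 1(a).

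Define $Q$ by $(Qf,g)=\langle f,g\rangle$. It is self-adjoint and injective, by part (a). It is compact, by (4) and Montel's theorem. The reproducing property gives
$$Qf(z)=B(f,K(z,\cdot))=\frac1{n!\,m!}\int_{Z\in\mathbb T}\Delta(Z)K(z,Z^{-1})f(Z).\tag{5}$$
Consequently $\mathcal H$ is the orthogonal sum of finite-dimensional eigenspaces $\mathcal E_\kappa$ of $Q$, with $\kappa\in\mathbb R\setminus\{0\}$.

The unitary maps $f(z)\mapsto f(e^{i\varphi}z)$ and $f\mapsto f^\vee$ commute with $Q$, as does the antiunitary map $f\mapsto\bar f$. For the second map, use $B(f^\vee,g^\vee)=B(g,f)=B(f,g)$. Thus each $\mathcal E_\kappa$ is stable under $\vee$ and has a real homogeneous orthonormal basis. Any basis $(\psi_a)$ of $\mathcal H$ assembled from such bases satisfies Theorem 1(c).

It remains to continue these functions meromorphically and to diagonalise the $H_k$ on each $\mathcal E_\kappa$.

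## 5. Meromorphic continuation

Keep the torus (3), and let $c$ vary in the complex disc $|c|<c_1$. By (2), $K$ is holomorphic on $\mathcal D_{c_1}^2\times\{|c|<c_1\}$. For these $c$, define $Q$ by (5).

Call $x_i/\xi$ and $y_j/\xi'$ the *normalised coordinates* of a point. For $R>1$, let $U_R$ be the set where they all lie in $A_R=\{1/R<|u|<R\}$. Put
$$\rho=\max(q,\,t,\,c_2/c_*)<1 .$$
A *denominator* is a finite product of factors $1-\sigma u/u'$. Here $u,u'$ are normalised coordinates, and $\sigma$ is a polynomial in $c$ with $|\sigma|\le\rho$ on the disc.

For every $R$, the function $\Delta(Z)K(z,Z^{-1})$ on $U_R\times U_R$ is a holomorphic function of $(z,Z,c)$ divided by a denominator. To see this, note that only finitely many factors of the infinite products can vanish there. The gamma functions contribute factors with $|\sigma|\le\max(q,t,c_1/c_*)$. The theta functions in $\Delta$ contribute factors with $|\sigma|\le c_2/c_*$, once $1-x/sy$ is rewritten as $-(x/sy)(1-sy/x)$.

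The next lemma is in the spirit of Rains's meromorphy theorem for elliptic hypergeometric integrals [Ra, Appendix].

**Lemma 6.** *Let $R>1$ and let $\omega$ be a denominator. There is a denominator $\omega'$ such that $F\mapsto\omega'\,Q(F/\omega)$ defines, by analytic continuation, a continuous map $\mathcal O(U_R)\to\mathcal O(U_{R/\rho})$. This map preserves holomorphic dependence on $c$ and on any further parameters.*

*Proof.* We perform the $N$ integrations in (5) one at a time. We claim that at each stage the integrand is a function $G$ divided by a denominator, where $G$ is holomorphic for $z\in U_{R/\rho}$ and for the remaining normalised integration variables in $A_R$. This holds initially.

Let $u$ be the next integration variable. Up to a power of $u$, the factors of the denominator that depend on $u$ have product $P_1P_2$, where
$$P_1=\prod_i(u-\zeta_i),\qquad P_2=\prod_j(1-\eta_ju).$$
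Each $\zeta_i$ has the form $\sigma u'$ and each $\eta_j$ the form $\sigma/u'$, with $u'$ another normalised coordinate. Thus $|\zeta_i|,|\eta_j|<R$ throughout the domain, and $|\zeta_i|,|\eta_j|<1$ when the other coordinates are near the unit circle.

The resultant of $P_1$ and $P_2$ can be written
$$\prod_{i,j}(1-\zeta_i\eta_j)=S_1P_1+S_2P_2,$$
where $S_1,S_2$ are polynomials in $u,\zeta,\eta$. For $1<R'<R$, and with the other coordinates near the unit circle, Cauchy's theorem gives
$$\prod_{i,j}(1-\zeta_i\eta_j)\oint_{|u|=1}\frac{G}{P_1P_2}\frac{du}u=\oint_{|u|=R'}\frac{GS_2}{P_1}\frac{du}u+\oint_{|u|=1/R'}\frac{GS_1}{P_2}\frac{du}u .$$
The right side is holomorphic wherever $|\zeta_i|,|\eta_j|<R'$. Letting $R'$ increase to $R$ continues it to the whole domain.

The resultant is again a denominator and does not depend on $G$. This proves the claim. Continuity and holomorphic dependence on parameters follow from the displayed formula. ∎

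Choose $R_0>1$ with $U_{R_0}\subset\mathcal D_{c_1}$, and put $R_i=R_0\rho^{-i}$. Iterating Lemma 6 gives denominators $\omega_i$ and continuous maps
$$L_i=\omega_iQ^i:\ \mathcal O(U_{R_0})\longrightarrow\mathcal O(U_{R_i}).\tag{6}$$
If $\psi\in\mathcal E_\kappa$, then $\psi=\kappa^{-i}\omega_i^{-1}L_i\psi$ for every $i$. Since $R_i\to\infty$, the function $\psi$ extends meromorphically to $(\mathbb C^*)^N$.

## 6. Proof of Theorem 1(b)

Fix $k\ge1$ and write $H=H_k$. Define
$$K_0=K,\qquad K_{j+1}(z,w)=B\big(K_j(\cdot,w),K(z,\cdot)\big).$$
These kernels are holomorphic on $U_{R_0}^2\times\{|c|<c_1\}$. For $c>0$, and any real orthonormal eigenbasis of $Q$,
$$K_j(z,w)=\sum_a\kappa_a^j\,\psi_a(z)\psi_a(w)\qquad(z,w\in\mathcal D_c).\tag{7}$$

**Step 1: small $c$.** The domains $\mathcal D_c$ exhaust $(\mathbb C^*)^N$ as $c\to0$. Take $R$ large, and then $c>0$ so small that $U_R$ and its shifts occurring in $H$ lie in $\mathcal D_c$. For small $c$ we may also move $\mathbb T$ to the torus of Lemma 5. We claim that on $U_R^2$
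$$H^{(z)}K_j=H^{(w)}K_j\qquad(j\ge0).\tag{8}$$
For $j=0$ this is (F2). Using (F2), Lemma 5 and the induction hypothesis in turn, we obtain
$$H^{(z)}K_{j+1}=B\big(K_j(\cdot,w),HK(z,\cdot)\big)=B\big(HK_j(\cdot,w),K(z,\cdot)\big)=H^{(w)}K_{j+1}.$$

**Step 2: continuation in $c$.** Choose $i$ so that the shifts of $U_{R_0}$ occurring in $H$ lie in $U_{R_i}$. For $j\ge2i$, formula (7) gives
$$\omega_i(z)\,\omega_i(w)\,K_j(z,w)=L_i^{(z)}L_i^{(w)}K_{j-2i}(z,w).$$
By Lemma 6, the right side is holomorphic on $U_{R_i}^2\times\{|c|<c_1\}$. So both sides of (8) are meromorphic on $U_{R_0}^2\times\{|c|<c_1\}$, with denominators that do not vanish identically for any fixed $c$. By the identity theorem, (8) holds on $U_{R_0}^2$ for all $0<c<c_1$ and all $j\ge2i$.

**Step 3: separating the eigenspaces.** Fix $0<c<c_1$. For $z\in U_{R_i}$, the functional $f\mapsto L_if(z)$ is bounded on $\mathcal H$. Hence
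$$\sum_a|\kappa_a^i\,\omega_i(z)\psi_a(z)|^2<\infty .$$
Apply $L_i$ to the expansion (7) of $K_{j-2i}$, first in $z$ and then in $w$. This shows that for $j\ge2i$ the expansion (7) remains valid, and absolutely convergent, on $U_{R_i}^2$ away from the zeros of $\omega_i(z)\omega_i(w)$.

For generic $z,w\in U_{R_0}$, put
$$M_\kappa=\sum_{a:\ \kappa_a=\kappa}\big((H\psi_a)(z)\,\psi_a(w)-\psi_a(z)\,(H\psi_a)(w)\big).$$
Then $\sum_\kappa\kappa^{2i}|M_\kappa|<\infty$, and (8) says that $\sum_\kappa\kappa^jM_\kappa=0$ for all $j\ge2i$. The finite complex measure with mass $\kappa^{2i}M_\kappa$ at $\kappa$ has compact support in $\mathbb R$, and all its moments vanish. So it is zero, and every $M_\kappa$ vanishes.

The $\psi_a$ are linearly independent. The identity $M_\kappa=0$ therefore says that $H$ maps $\mathcal E_\kappa$ into itself and has a symmetric matrix in the basis $(\psi_a)$. This matrix is real, because the $\psi_a$ and the coefficients of $H$ are real.

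The same holds for $H_{-k}$, since $\vee$ is a real unitary involution of $\mathcal E_\kappa$. All the $H_k$ commute and preserve degree. They can therefore be diagonalised simultaneously in a real homogeneous orthonormal basis of $\mathcal E_\kappa$. As $c_1<c_*$ was arbitrary, Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

In this section, "holomorphic" and "meromorphic" in $c$ refer to a neighbourhood of $c=0$.

### 7.1. An analytic family on a fixed space

Let $\ell^2_d$ be the part of $\ell^2$ indexed by those $\alpha$ with $\sum_r r\alpha_r=d$. For such $\alpha$ put $h(\alpha)=\sum_{r<0}|r|\alpha_r$. Since $\sum_r|r|\alpha_r=d+2h(\alpha)$,
$$c^{-d/2}e_\alpha=c^{h(\alpha)}\,b_\alpha(c^2)\prod_r\pi_r^{\alpha_r},\tag{9}$$
where $b_\alpha$ is holomorphic and nonzero in the unit disc. Define
$$V(c)v=\sum_\alpha v_\alpha\,c^{-d/2}e_\alpha\qquad(v\in\ell^2_d).$$
For $|c|\le c_1$, the modulus of (9) is at most its modulus at $c=c_1$. Hence $V(c)$ is a norm-holomorphic family of maps from $\ell^2_d$ to the continuous functions on any compact subset of $\mathcal D_{c_1}$. By decreasing $c_1$ we can include any compact subset of $(\mathbb C^*)^N$. Formula (9) also gives three facts.

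* Each Taylor coefficient $V_l$ of $V$ has finite rank and range in $\mathcal A_d$. The range of $V(0)$ is $\Lambda_d$.
* For each $g\in\mathcal A_d$ there are $h\ge0$ and a holomorphic vector $u(c)$ with $c^hg=V(c)u(c)$. If $g\in\Lambda_d$, one can take $h=0$.
* $V(-c)=V(c)J$, where $J$ is diagonal with entries $(-1)^{h(\alpha)}$.

Write $v\cdot v'=\sum v_\alpha v'_\alpha$, and define $T(c)$ on $\ell^2_d$ by
$$T(c)v\cdot v'=B\big(V(c)v,V(c)v'\big).$$
This family is holomorphic and its Taylor coefficients have finite rank. For real $c$ it is real and self-adjoint.

For $c>0$, the map $c^{d/2}V(c)$ is the quotient map onto $\mathcal H_d$. It sends an eigenspace of $T(c)$ with eigenvalue $\varkappa\neq0$ isometrically onto the eigenspace of $Q|_{\mathcal H_d}$ with eigenvalue $c^d\varkappa$.

### 7.2. Analytic branches

We iterate Kato's reduction process [K, II.2.3]. Put $T_0=T$. Given $T_j$, let $\Pi_j(c)$ be the Riesz projection of $T_j(c)$ for a contour that encloses the nonzero eigenvalues of the finite-rank operator $T_j(0)$ and excludes $0$. Put
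$$T_{j+1}(c)=c^{-1}\,T_j(c)\big(1-\Pi_j(c)\big).$$
Self-adjointness gives $T_j(0)(1-\Pi_j(0))=0$. So $T_{j+1}$ is again holomorphic, real and self-adjoint for real $c$, and has Taylor coefficients of finite rank.

For each $j$ and small real $c\ne0$, the operators $\Pi_0(c),\dots,\Pi_j(c)$ are mutually orthogonal finite-rank spectral projections of $T(c)$, belonging to nonzero eigenvalues. Their sum $\Pi_{\le j}$ satisfies
$$T(1-\Pi_{\le j})=c^{j+1}T_{j+1}.\tag{10}$$

Choose a real analytic orthonormal frame of the range of $\Pi_j(c)$. For small $c>0$, its image under $V(c)$ is a basis of a sum of eigenspaces of $Q|_{\mathcal H_d}$. By Section 6, $Q$ and the $H_k$ act in this basis by commuting real symmetric matrices. These matrices are meromorphic in $c$, as one sees by evaluating at finitely many generic points and applying Cramer's rule.

Rellich's theorem says that a real symmetric matrix depending analytically on one real parameter has a real analytic orthonormal eigenbasis [K, II.6]. If our family contains a nonscalar matrix, clear its pole and apply the theorem. The other matrices preserve its eigenspaces. By induction on the dimension, we obtain a common analytic orthonormal eigenframe $v_a(c)$.

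Call $\phi_a(c)=V(c)v_a(c)$ a *branch of level $j$*. Its Taylor coefficients lie in $\mathcal A_d$. Writing $Tv_a=\varkappa_av_a$, we have for any two branches
$$B(\phi_a,\phi_b)=\varkappa_a(c)\,\delta_{ab},\qquad Q\phi_a=c^d\varkappa_a(c)\,\phi_a,\qquad H_k\phi_a=E_{k,a}(c)\,\phi_a .$$
Here $\varkappa_a$ vanishes at $c=0$ to order exactly $j$. Each $E_{k,a}$ is holomorphic at $0$: divide $\phi_a$ by the largest possible power of $c$, and evaluate the eigenvalue equation at a generic point.

The second equation and (6) show that $\phi_a$ is meromorphic on $(\mathbb C^*)^N\times\{|c|<\varepsilon\}$ for some $\varepsilon>0$. The ratio $H_k\phi_a/\phi_a$ is independent of $z$ for small $c$, and hence on this whole disc. So one $\varepsilon$ works for all $k$.

For small $c>0$, any finite set of the functions $c^{d/2}\phi_a$ is thus an orthonormal set of joint eigenfunctions of $Q$ and the $H_k$. By Section 6 it extends to a basis as in Theorem 1.

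### 7.3. The branches span

**Lemma 7.** *For every real $g\in\mathcal A_d$ there is a finite sum $g(c)=\sum_a\gamma_a(c)\phi_a(c)$, with real meromorphic coefficients, that is holomorphic at $c=0$ and satisfies $g(0)=g$. If $g\in\Lambda_d$, the coefficients can be chosen holomorphic.*

*Proof.* Write $c^hg=V(c)u(c)$ with $u$ real, and put
$$r(c)=V(c)\big(1-\Pi_{\le j}(c)\big)u(c).$$
The Taylor coefficients $r_0,\dots,r_h$ of $r$ lie in the finite-dimensional space $\mathcal F=\sum_{l\le h}\operatorname{ran}V_l$, which does not depend on $j$. By Lemma 4 at $p=0$, there are finitely many $f\in\mathcal A_d$ such that the functionals $B_0(\cdot,f)$ separate the points of $\mathcal F$.

For each of these $f$, write $c^{h'}f=V(c)u'(c)$. By (10),
$$B(r,f)=c^{-h'}\,T(1-\Pi_{\le j})u\cdot u'=O(c^{\,j+1-h'}).$$
Choose $j$ so large that all these quantities are $O(c^{h+1})$. Comparing Taylor coefficients gives successively $r_0=\dots=r_h=0$. Then
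$$g(c)=g-c^{-h}r(c)=c^{-h}\,V\,\Pi_{\le j}\,u=\sum_{a\text{ of level}\,\le j}c^{-h}(u\cdot v_a)\,\phi_a$$
has the required properties. ∎

### 7.4. Conclusion

Each $\phi_a(0)$ lies in $\Lambda_d$ and satisfies the eigenvalue equations at $p=0$. By (F1) and (F3), it is zero or a multiple of a single $SP_\nu$.

Lemma 7 with $g=SP_\lambda$ shows that $SP_\lambda$ is a linear combination of the $\phi_a(0)$. So some branch has $\phi_a(0)$ equal to a nonzero multiple of $SP_\lambda$. Rescale it by a constant and call it $\Psi_\lambda$. Different partitions give different branches. This proves every assertion of Theorem 2 before (i).

*Proof of (i).* Here $\mathcal N_\lambda>0$. So $\mathcal N_\lambda(c)>0$ for small $c$, and the branch $\phi_a$ has level $0$.

The limits of the branches of level $0$ have nonzero norms and are mutually $B_0$-orthogonal. They are therefore multiples of different $SP_\nu$. By (F3), these branches have distinct joint eigenvalues for small $c$.

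The form $B$ and the operators $H_k$ depend only on $c^2$. Hence $T(-c)=JT(c)J$, and $Jv_a(-c)$ is a real unit vector in the range of $\Pi_0(c)$. Its image under $V(c)$ is $\phi_a(-c)$, which is a joint eigenfunction. Thus $\phi_a(-c)=\pm\phi_b(c)$ for some branch $b$ of level $0$. Letting $c\to0$ shows that $b=a$ and that the sign is $+$. So $\Psi_\lambda$ is even in $c$.

*Proof of (ii).* Now $\mathcal N_\lambda=0$. By Lemma 4, choose a real $g\in\mathcal A_d$ with $B_0(g,SP_\lambda)=1$. Let $g(c)=\sum_a\gamma_a\phi_a$ be as in Lemma 7. Let $\Sigma$ be the set of indices in this finite sum whose limiting eigenvalues $(E_{k,a}(0))_{k\in\mathbb Z}$ equal those of $\Psi_\lambda$.

Choose a real polynomial $F$ in finitely many $H_k$ whose limiting eigenvalue is $1$ on $\Psi_\lambda$ and $0$ on every branch of the sum with $a\notin\Sigma$. For a large integer $L$,
$$F^Lg(c)=G(c)+O(c),\qquad\text{where}\quad G(c)=\sum_{a\in\Sigma}\gamma_a(c)\,F^L\phi_a(c).$$
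At generic $z$ the left side is regular at $c=0$. So $G(c)$, which is a priori meromorphic in $c$, has no pole at $0$. In particular $B(G,G)$ stays bounded as $c\to0$. By orthogonality of the branches,
$$B(G,\Psi_\lambda)\to B_0(g,SP_\lambda)=1,\qquad B(\Psi_\lambda,\Psi_\lambda)\to0 .$$

Suppose that for small $c>0$ all the $\varkappa_a(c)$ with $a\in\Sigma$ had the sign of $\mathcal N_\lambda(c)$. Then $B$ would be definite on the real span of $\Psi_\lambda$ and these branches. The Cauchy–Schwarz inequality would give
$$B(G,\Psi_\lambda)^2\le B(G,G)\,B(\Psi_\lambda,\Psi_\lambda)\to0,$$
a contradiction. So some branch with $a\in\Sigma$ has norm of the opposite sign. ∎

## References

[AHL14] F. Atai, M. Hallnäs, E. Langmann, *Source identities and kernel functions for deformed (quantum) Ruijsenaars models*, Lett. Math. Phys. 104 (2014).

[AHL21] F. Atai, M. Hallnäs, E. Langmann, *Super-Macdonald polynomials: orthogonality and Hilbert space interpretation*, Comm. Math. Phys. 388 (2021); arXiv:2103.07400.

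[FN] T. Fujii, T. Nobukawa, *An integral representation of eigenfunctions for the deformed Noumi–Sano operators*, arXiv:2609.13837.

[HLNR1] M. Hallnäs, E. Langmann, M. Noumi, H. Rosengren, *Higher order deformed elliptic Ruijsenaars operators*, Comm. Math. Phys. 392 (2022); arXiv:2105.02536.

[HLNR2] M. Hallnäs, E. Langmann, M. Noumi, H. Rosengren, *From Kajihara's transformation formula to deformed Macdonald–Ruijsenaars and Noumi–Sano operators*, Selecta Math. 28 (2022); arXiv:2105.01936.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[L] E. Langmann, *Second quantization of the elliptic Calogero–Sutherland model*, Comm. Math. Phys. 247 (2004).

[LNS] E. Langmann, M. Noumi, J. Shiraishi, *Construction of eigenfunctions for the elliptic Ruijsenaars difference operators*, Comm. Math. Phys. 391 (2022); arXiv:2012.05664.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

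[Ra] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010).

[RR] E. M. Rains, H. Rosengren, *Q-operators for the Ruijsenaars model*, arXiv:2503.18057.

[Ru] S. N. M. Ruijsenaars, *Hilbert–Schmidt operators vs. integrable systems of elliptic Calogero–Moser type*, I and II, Comm. Math. Phys. 286 (2009).

[Se] A. N. Sergeev, *Super Jack–Laurent polynomials*, arXiv:1712.06266.

[SV] A. N. Sergeev, A. P. Veselov, *Deformed Macdonald–Ruijsenaars operators and super Macdonald polynomials*, Comm. Math. Phys. 288 (2009); arXiv:0707.3129.
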